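\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,amsmath,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\newtheorem*{rems*}{Remarks}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\dist}{\mathrm{dist}}

\title{Bounding the minimum modulus of an entire function with Fej\'er gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a transcendental entire function, of any order, whose power series has exponents $n_1<n_2<\cdots$, and let $m(r)$ and $M(r)$ be its minimum and maximum modulus. We show that Fej\'er's condition $\sum 1/n_k<\infty$ is the exact threshold for
\[
\log m(r)\sim \log M(r)
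\]
to hold outside a set of finite logarithmic measure, when the exponents grow smoothly or are chosen at random. In particular, for $n_k=\lfloor k\log k(\log\log k)^{\alpha}\rfloor$ this relation holds for every $f$ if and only if $\alpha>1$. Hayman's theorem of 1972 requires $\alpha>2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Lambda=\{n_1<n_2<\cdots\}$ be a set of positive integers and let
\begin{equation}\label{def:f}
f(z)=a_0+\sum_{n\in\Lambda}a_nz^n
\end{equation}
be a transcendental entire function. For $r>0$, write
\[
m(r):=\min_{|z|=r}|f(z)|,\qquad M(r):=\max_{|z|=r}|f(z)|.
\]
We say that $\Lambda$ has the \emph{minimum modulus property} if every such $f$ satisfies
\begin{equation}\label{MMP}
\log m(r)\sim\log M(r)
\end{equation}
as $r\to\infty$ outside a set of finite logarithmic measure. Macintyre \cite{Mac} showed that if $\sum 1/n_k$ diverges, then some transcendental entire function \eqref{def:f} is bounded on the positive real axis. Hence the \emph{Fej\'er gap condition}
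\begin{equation}\label{Fejer}
\sum_{k}\frac1{n_k}<\infty
\end{equation}
is necessary. When is it sufficient? Whether \eqref{Fejer} implies $\limsup \log m(r)/\log M(r)=1$ was asked in Problem 2.11 of Hayman's collection \cite{HL}.

For functions of finite order, Fuchs \cite{Fuchs} confirmed a conjecture of P\'olya \cite{Polya} by proving that this upper limit equals $1$ as soon as $n_k/k\to\infty$.

With no restriction on growth, K\H{o}v\'ari \cite{Kovari} reached the same conclusion when $n_k>k(\log k)^{2+\eta}$ for some $\eta>0$. Hayman \cite{Hayman} proved \eqref{MMP}, outside a set of logarithmic density zero, when
\begin{equation}\label{HaymanCondition}
n_k>k\log k\,(\log\log k)^{\alpha}
\end{equation}
for some $\alpha>2$. Gaisin \cite{Gaisin1} obtained the minimum modulus property for sequences with $n_k/k\to\infty$ and
\begin{equation}\label{GaisinCondition}
\sum_k\frac{1}{n_k}\log\frac{n_k}{k}<\infty,
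\end{equation}
which on the scale \eqref{HaymanCondition} again means $\alpha>2$. Under \eqref{Fejer} alone, Murai \cite{Murai} showed that $f$ has no finite deficient value, but this controls $\log|f|$ only on average over a circle.

Fej\'er's condition corresponds to $\alpha>1$. To our knowledge, the range $1<\alpha\le2$ has remained open even for the model sequence $n_k=\lfloor k\log k(\log\log k)^\alpha\rfloor$. Our main result closes this gap for smoothly growing exponents.

\begin{thm}\label{Smooth}
Let $\varphi$ be a real function of class $C^2$ such that, for all large $t$,
\begin{equation}\label{SmoothCondition}
\varphi''(t)\gg\frac1t\qquad\text{and}\qquad \varphi''(u)\asymp\varphi''(t)\quad\text{for } t\le u\le 2t .
\end{equation}
Suppose $n_k=\varphi(k)+O(1)$. Then $\Lambda$ has the minimum modulus property if and only if $\sum 1/n_k<\infty$.
\end{thm}

\begin{rems*}~
\begin{enumerate}[(i)]
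\item The function $\varphi(t)=t\log t(\log\log t)^\alpha$ satisfies \eqref{SmoothCondition} for all $\alpha\ge0$. The model sequence therefore has the minimum modulus property exactly when $\alpha>1$.
\item Some hypothesis of regularity is needed. Gaisin's work on growth along curves \cite{Gaisin2} shows that clustering of the exponents is an obstruction. We end Section \ref{sec:Proofs} with a short example of this kind, in which $n_k\gg k\log k(\log\log k)^2$ and \eqref{MMP} fails.
\end{enumerate}
\end{rems*}

Suppose the relevant exponents have size $N$ and density $\delta$. Tur\'an's power sum method \cite{Turan} shows that $f$ is large somewhere on each arc of angle $\delta$, and Cartan's lemma then confines the very small values of $f$ to a few tiny discs near that arc. To keep a whole circle clear of these discs one must allow for all $1/\delta$ arcs, and this costs the logarithm in \eqref{GaisinCondition}. Our new ingredient is a lower bound for a trigonometric polynomial on many arcs at once (Theorem \ref{ManyArcs}). It shows that only $O(K^8)$ arcs of angle $\delta/K$ can do any harm, however small $\delta$ is. In Theorem \ref{Smooth} this bound comes from the errors made in rounding $\varphi(k)$ to an integer. A related effect underlies the universal sampling sets of Olevskii and Ulanovskii \cite{OU} and of Matei and Meyer \cite{MM}.

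The same bound holds, for a different reason, when no difference of two exponents occurs too often. Define
\[
R(t):=\max_{h\ge1}\#\{n\in\Lambda: n+h\in\Lambda,\ n+h\le t\}.
\]

\begin{thm}\label{Differences}
Suppose that
\begin{equation}\label{DifferenceCondition}
\int_1^\infty\frac{\sqrt{R(t)}}{t^{3/2}}\,dt<\infty .
\end{equation}
Then $\Lambda$ has the minimum modulus property.
\end{thm}

\begin{rem*}
Let $n(t)=\#(\Lambda\cap[1,t])$. Counting pairs gives $n(t)\le1+\sqrt{2tR(t)}$, so \eqref{DifferenceCondition} implies \eqref{Fejer}. The two conditions are equivalent if the differences are evenly spread, in the sense that $R(t)\ll n(t)^2/t+t^{2/3}$.
\end{rem*}

Theorem \ref{Differences} shows that Fej\'er's condition is also the exact threshold for almost every sequence.

\begin{cor}\label{Random}
Let $1\ge p_1\ge p_2\ge\cdots\ge0$, and form $\Lambda$ by including each $n\geq 1$ independently with probability $p_n$. The probability that $\Lambda$ has the minimum modulus property is $1$ if $\sum p_n/n$ converges and $0$ if it diverges.
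\end{cor}

For exponents which are merely well separated, we can replace the logarithm in \eqref{GaisinCondition} by its square root.

\begin{thm}\label{Separated}
Suppose $n_{k+1}-n_k\ge\psi(n_k)$ for all large $k$, where $\psi\ge2$ is non-decreasing and
\[
\int_1^\infty\frac{\sqrt{\log\psi(t)}}{t\,\psi(t)}\,dt<\infty .
\]
Then $\Lambda$ has the minimum modulus property.
\end{thm}

\begin{rem*}
One may take $\psi(t)=\log t\,(\log\log t)^\alpha$ for large $t$, with any $\alpha>3/2$. We do not know whether $\alpha>1$ suffices in this generality, and we do not obtain a criterion valid for arbitrary sequences.
\end{rem*}

Section \ref{sec:Prelim} gathers the tools we use. Section \ref{sec:Arcs} proves the bound on many arcs, and Section \ref{sec:Radii} converts it into an estimate for the set of exceptional radii. The results above are deduced in Section \ref{sec:Proofs}.

\section{Preliminaries}\label{sec:Prelim}

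We write $|E|$ for the Lebesgue measure of $E\subseteq\R$. For a complex measure $\mu$ on $\R$, we denote its total variation by $\|\mu\|$ and put $\widehat\mu(\xi)=\int e^{i\xi\theta}\,d\mu(\theta)$. Implied constants may depend on $\Lambda$ and $\varphi$.

\subsection{Maximum term}
Set $a_n=0$ for $n\notin\Lambda\cup\{0\}$, and define
\[
F(w):=f(e^w),\qquad G(x):=\max_{n}\big(\log|a_n|+nx\big).
\]
Let $\nu(x)$ be the largest $n$ attaining this maximum. Then $\nu$ is a non-decreasing, right-continuous step function tending to infinity, and $G(y)-G(x)=\int_x^y\nu(t)\,dt$.

\begin{lem}\label{MaxTerm}
Let $1\le N\le\nu_1\le\nu_2\le2N$ be integers and let $h\ge1/N$. Suppose $\nu_1\le\nu(y)\le\nu_2$ whenever $|y-x|<h$. Then, for $Y>0$,
\[
\sum_{\dist(n,[\nu_1,\nu_2])\ge Y}|a_n|e^{nx}\le4Ne^{G(x)-hY}.
\]
Moreover, $\log M(e^x)\le G(x)+\log 6N$.
\end{lem}

\begin{proof}
For $n>\nu_2$ we have $|a_n|e^{nx}\le e^{G(x+h)-nh}\le e^{G(x)-(n-\nu_2)h}$. For $n<\nu_1$, comparison with $x-h$ gives $|a_n|e^{nx}\le e^{G(x)-(\nu_1-n)h}$. Summing two geometric series, with $1-e^{-h}\ge1/(2N)$, proves the first claim. The second follows on adding the terms with $\nu_1\le n\le\nu_2$, of which there are at most $N+1$.
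\end{proof}

\subsection{Power Sum Inequality}
The next lemma is a variant of Tur\'an's inequalities for power sums \cite{Turan}, stated in dual form so that it records the spacing of the frequencies.

\begin{lem}\label{PowerSum}
Let $\nu\in\Z$, let $Z\subseteq\Z\setminus\{\nu\}$ have $s$ elements, and let $\rho,\delta,N>0$. There is a measure $\sigma$ on $[0,\rho]$ with $\widehat\sigma(\nu)=1$ and $\widehat\sigma=0$ on $Z$, which satisfies the following.
\begin{enumerate}[(i)]
\item If every interval $I$ contains at most $1+\delta\sqrt{N|I|}$ elements of $Z\cup\{\nu\}$, then $\log\|\sigma\|\le6\delta\sqrt{Ns/\rho}$.
\item If the elements of $Z\cup\{\nu\}$ are at least $1/\rho$ apart, then $\log\|\sigma\|\le3s$.
\end{enumerate}
Furthermore, if $P(\theta)=\sum_{n\in Z\cup\{\nu\}}c_ne^{in\theta}$, then $\max_I|P|\ge|c_\nu|/\|\sigma\|$ for every closed interval $I$ of length $\rho$.
\end{lem}

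\begin{proof}
If $s=0$, take a unit mass at $0$. Otherwise list $Z$ as $b_1,\dots,b_s$ so that $d_j=|b_j-\nu|$ is non-decreasing, and put $t_j=\min\{\rho/s,\pi/d_j\}$. Define $\sigma$ by
\[
\widehat\sigma(\xi)=\prod_{j=1}^s\frac{e^{i\xi t_j}-e^{ib_jt_j}}{e^{i\nu t_j}-e^{ib_jt_j}} .
\]
This is a convolution of measures supported on $\{0,t_j\}$, so it is supported in $[0,\rho]$, and
\[
\|\sigma\|\le\prod_{j=1}^s\frac1{\sin(d_jt_j/2)}\le\prod_{j=1}^s\max\Big\{1,\frac{\pi s}{\rho d_j}\Big\}.
\]
The interval $[\nu-d_j,\nu+d_j]$ contains at least $j+1$ elements of $Z\cup\{\nu\}$. In case (i) this gives $d_j\ge j^2/(2\delta^2N)$. With $y=\delta\sqrt{2\pi Ns/\rho}$, we get $\|\sigma\|\le\prod_{j\le y}(y/j)^2\le e^{2y}$. In case (ii) it gives $d_j\ge j/(2\rho)$, so $\|\sigma\|\le(2\pi s)^s/s!\le(2\pi e)^s\le e^{3s}$. The last claim follows from the identity $\int P(\theta+t)\,d\sigma(t)=c_\nu e^{i\nu\theta}$.
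\end{proof}

\subsection{Technical Estimates}
We use Cartan's lemma in the following form \cite[Chapter I, Theorem 11]{Levin}. Suppose $g$ is holomorphic for $|z|\le2er$, with $g(0)=1$, and let $0<\eta\le1$. Then
\begin{equation}\label{Levin}
\log|g(z)|\ge-\Big(2+\log\frac{3e}{2\eta}\Big)\max_{|\zeta|=2er}\log|g(\zeta)|
\end{equation}
for all $|z|\le r$ outside a union of discs whose radii have sum at most $4\eta r$.

\begin{lem}\label{Cartan}
Let $Q$ be a closed square of side $\rho$ with sides parallel to the axes, let $g$ be entire, and let $B>0$. Suppose $|g(w_0)|\ge e^{-B}$ for some $w_0\in Q$, and $|g|\le e^B$ within distance $11\rho$ of $Q$. Then, for every real $D$,
\[
\big|\{\mathrm{Re}\,w: w\in Q,\ |g(w)|\le e^{-D}\}\big|\ll\rho\,e^{-D/(2B)} .
\]
\end{lem}

\begin{proof}
Put $\eta=e^{5-D/(2B)}$. The claim is trivial if $\eta>1$. Otherwise apply \eqref{Levin} to $g(w_0+z)/g(w_0)$ with $r=2\rho$. On $Q$, outside discs of total radius at most $8\eta\rho$, we find that $\log|g|\ge-B-2B\big(4+\log(1/\eta)\big)=B-D>-D$.
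\end{proof}

\begin{lem}\label{Peak}
Let $H,\Omega\ge1$, let $0<\eta\le1$, and put $s=\lceil6H(\Omega+7)\rceil$. Suppose the points $\xi_1,\dots,\xi_s\in[0,2\pi]$ are at least $\eta$ apart. There is a measure $\lambda$ supported on these points such that $\widehat\lambda(0)=1$,
\[
\|\lambda\|\le s\Big(\frac{\Omega+7}{\eta}\Big)^s,\qquad\text{and}\qquad
\Big|\widehat\lambda(b)-\frac{\sin\Omega b}{\Omega b}\Big|\le\frac1\Omega\quad\text{for } -H\le b\le H .
\]
\end{lem}

\begin{proof}
Let $\ell_1,\dots,\ell_s$ be the Lagrange basis polynomials for these points. Give $\xi_j$ a mass equal to the mean of $\ell_j$ over $[-\Omega,\Omega]$. The first two claims hold because $\sum\ell_j=1$ and $|\ell_j|\le((\Omega+7)/\eta)^{s-1}$ on that interval. For $|\xi|\le\Omega$ and $|b|\le H$, the remainder formula for polynomial interpolation gives
\[
\Big|e^{ib\xi}-\sum_{j}\ell_j(\xi)e^{ib\xi_j}\Big|\le\frac{H^s(\Omega+7)^s}{s!}\le\Big(\frac e6\Big)^s\le\frac1\Omega .
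\]
Averaging over $\xi$ proves the third claim.
\end{proof}

\subsection{Choice of Weights}
We need a standard weight whose transform decays faster than any power.

\begin{lem}\label{Weight}
For $\rho>0$ there is a probability measure $\tau_\rho$ on $[0,\rho]$ such that
\[
|\widehat{\tau_\rho}(\xi)|\le3\exp\big(-\tfrac14\sqrt{\rho|\xi|}\big)\qquad\text{for all }\xi\in\R .
\]
\end{lem}

\begin{proof}
Convolve the uniform probability measures on $[0,\rho/(j(j+1))]$ for all $j\ge1$. The transform of the $j$th factor has modulus at most $\min\{1,4j^2/(\rho|\xi|)\}$, which is less than $1/e$ when $j\le\frac14\sqrt{\rho|\xi|}$.
\end{proof}

\section{Lower Bounds on Many Arcs}\label{sec:Arcs}

From now on $N$ denotes a large power of $2$, and $\Lambda_N:=\Lambda\cap[N/2,3N]$. We work with numbers $\delta=\delta_N$ satisfying
\begin{equation}\label{delta}
\delta_N\ge(\log N)^{-2},\qquad\sum_N\delta_N<\infty .
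\end{equation}
A compact set $E\subseteq\R$ is said to \emph{isolate} $n\in\Lambda_N$ if it carries a measure $\mu$ with
\begin{equation}\label{Isolate}
\|\mu\|\le e^{\sqrt N},\qquad\widehat\mu(n)=1,\qquad\sum_{n'\in\Lambda_N\setminus\{n\}}|\widehat\mu(n')|\le\frac12 .
\end{equation}
We call $\Lambda$ \emph{admissible} if there are numbers $\delta_N$ as in \eqref{delta} and a constant $A\ge1$ such that the following two conditions hold for all large $N$.
\begin{itemize}
\item[(A1)] Every interval $I$ contains at most $1+\delta\sqrt{N|I|}$ elements of $\Lambda_N$.
\item[(A2)] Let $2\le K\le\log N$, and let $E\subseteq[0,2\pi]$ be a union of at least $AK^8$ non-overlapping closed intervals of length $\delta/K$. Then $E$ isolates all but at most $\delta N/K^3$ elements of $\Lambda_N$.
\end{itemize}

\begin{thm}\label{ManyArcs}
Let $\Lambda$ be admissible and $N$ be large. Suppose $P(\theta)=\sum_{n\in\Lambda_N}c_ne^{in\theta}$ has a coefficient $c_\nu$ of modulus $1$.
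\begin{enumerate}[(i)]
\item On every closed interval of length $\delta$, we have $\max|P|\ge e^{-9\delta N}$.
\item Let $2\le K\le\log N$. On every union of at least $AK^8$ non-overlapping closed intervals of length $2\delta/K$ in $[0,2\pi]$, we have $\max|P|\ge e^{-10\delta N/K}$.
\end{enumerate}
\end{thm}

\subsection{Proof of Theorem \ref{ManyArcs}}
By (A1), the set $\Lambda_N\setminus\{\nu\}$ has at most $2\delta N$ elements. Part (i) now follows from Lemma \ref{PowerSum}(i) with $\rho=\delta$.

For part (ii), put $\rho=\delta/K$ and write the intervals as $[\theta_j,\theta_j+2\rho]$. Let $S$ be the maximum of $|P|$ on their union, and let $E=\bigcup_j[\theta_j,\theta_j+\rho]$. Let $Z$ consist of those $n\in\Lambda_N\setminus\{\nu\}$ which are not isolated by $E$ or satisfy $|n-\nu|\le\sqrt N$. By (A2) and \eqref{delta},
\[
\#Z\le\delta N/K^3+2\sqrt N\le2\delta N/K^3 .
\]
The measure $\sigma$ of Lemma \ref{PowerSum} therefore has $\|\sigma\|\le e^{9\rho N}$. Define
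\[
P^*(\theta):=\int P(\theta+t)\,d\sigma(t)=\sum_{n\in\Lambda_N\setminus Z}c_n^*e^{in\theta}.
\]
Then $|c_\nu^*|=1$, and $|P^*|\le e^{9\rho N}S$ on $E$.

Choose $n\in\Lambda_N\setminus Z$ with $|c_n^*|$ maximal, so that $|c^*_n|\ge1$. If $n\ne\nu$, then $E$ isolates $n$, and we take $\mu$ as in \eqref{Isolate}. If $n=\nu$, we take $d\mu(\theta)=e^{-i\nu\theta}\,d\tau_\rho(\theta-\theta_1)$. In the latter case every other frequency $n'$ of $P^*$ satisfies $|n'-\nu|>\sqrt N$. Since $\rho\ge(\log N)^{-3}$, Lemma \ref{Weight} shows that the sum of $|\widehat\mu(n')|$ over these frequencies is at most $1/2$. In both cases,
\[
\frac12\le\frac{|c_n^*|}{2}\le\Big|\int P^*\,d\mu\Big|\le e^{\sqrt N+9\rho N}S .
\]
Thus $S\ge e^{-10\rho N}$ for large $N$. \qed

\subsection{Smooth sequences}

\begin{lem}\label{SmoothAdmissible}
If $\Lambda$ is as in Theorem \ref{Smooth} and satisfies \eqref{Fejer}, then $\Lambda$ is admissible.
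\end{lem}

\begin{proof}
By \eqref{SmoothCondition}, $\varphi'$ eventually increases to infinity, and for large $t$
\[
t\varphi''(t)\ll\varphi'(t)-\varphi'(t/2)\le\varphi'(t).
\]
Consequently $\varphi'(2t)\ll\varphi'(t)$ and $\varphi(t)\asymp t\varphi'(t)$. Define $T=T_N$ by $\varphi(T)=N$. The indices $k$ with $n_k\in\Lambda_N$ lie in an interval on which
\begin{equation}\label{Sizes}
t\asymp T,\qquad\varphi'(t)\asymp N/T,\qquad 1/T\ll\varphi''(t)\asymp\varphi''(T)\ll N/T^2 .
\end{equation}
Put $\delta=\max\{C_1T/N,(\log N)^{-2}\}$. We take $C_1\ge1$ so large that $\varphi'\ge1/\delta$ on this interval and the elements of $\Lambda_N$ are at least $2/\delta$ apart. Since $\Lambda_N$ has diameter less than $4N$, condition (A1) follows. Also $T\le1+\#\{k:n_k\le2N\}$, so \eqref{Fejer} gives $\sum_NT_N/N<\infty$ and hence \eqref{delta}.

We turn to (A2). Put $\rho=\delta/K$ and let $E=\bigcup_{j\le J}[\theta_j,\theta_j+\rho]$ with $J\ge AK^8$. There is nothing to prove unless $\#\Lambda_N>\delta N/K^3$, so we may assume that
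\begin{equation}\label{Tlarge}
T\gg N(\log N)^{-5}.
\end{equation}
With large constants $C_2$ and $C_3$ to be chosen, set
\[
L=\lceil C_2K^2\rceil,\qquad\gamma=\frac1{C_3LK^3},\qquad\Omega=\frac{24L}{\gamma}\asymp K^7 .
\]

\subsubsection*{Resonant indices}
Call an index $k$ with $n_k\in\Lambda_N$ \emph{resonant} if $\dist(l\varphi'(k),\Z)\le\gamma$ for some integer $1\le l\le L$. Fix $l$ and put $\kappa=l\varphi''(T)$. By \eqref{Sizes}, the function $l\varphi'$ has derivative $\asymp\kappa$, and $\kappa T\gg1$. It therefore comes within $\gamma$ of $O(\kappa T)$ integers, and each of these accounts for $O(\gamma/\kappa+1)$ values of $k$. Summing over $l$ and using \eqref{Tlarge}, we see that the number of resonant indices is
\[
\ll L\gamma T+\frac{L^2N}{T}\le\frac{\delta N}{C_3K^3}+O\big((\log N)^9\big).
\]
This is at most $\delta N/K^3$ when $C_3$ and then $N$ are large. It remains to isolate $n=n_k$ when $k$ is not resonant.

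\subsubsection*{Construction of the measure}
Put $q=\varphi'(k)$. For $n_{k+l}\in\Lambda_N$ write
\[
n_{k+l}-n_k=ql+b_l .
\]
By Taylor's theorem, \eqref{Sizes} and \eqref{Tlarge}, there is a constant $H\ge1$ such that $|b_l|\le H$ for $|l|\le N^{1/3}$. Because $ql+b_l$ is an integer and $k$ is not resonant,
\begin{equation}\label{Rounding}
|b_l|\ge\gamma\qquad\text{for }1\le|l|\le L .
\end{equation}

Let $E'=\bigcup_j[\theta_j,\theta_j+\rho/2]$. On average over $y\in[0,2\pi/q)$, the progression $y+(2\pi/q)\Z$ has
\[
\frac{q|E'|}{2\pi}=\frac{qJ\rho}{4\pi}\ge\frac{AK^7}{4\pi}
\]
points in $E'$. If $A$ is large enough, one such progression contains $s=\lceil6H(\Omega+7)\rceil$ points of $E'$. Let $\lambda$ be the measure on these points given by Lemma \ref{Peak}, with $\eta=2\pi/q$. Since $s\ll(\log N)^7$ and $q\ll(\log N)^5$, we have $\log\|\lambda\|\ll(\log N)^8$. The function $\theta\mapsto e^{iql\theta}$ is constant on the support of $\lambda$, so
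\begin{equation}\label{Periodic}
|\widehat\lambda(n_{k+l}-n_k)|=|\widehat\lambda(b_l)| .
\end{equation}
Now define $d\mu=e^{-in\theta}\,d(\lambda*\tau_{\rho/2})$. This measure is supported on $E$, and it satisfies $\widehat\mu(n)=1$ and $\|\mu\|\le e^{\sqrt N}$.

\subsubsection*{The other frequencies}
As $|n_{k+l}-n_k|\ge2|l|/\delta$, Lemma \ref{Weight} and \eqref{Periodic} give
\[
|\widehat\mu(n_{k+l})|\le|\widehat\lambda(b_l)|\cdot\min\Big\{1,\,3\exp\big(-\tfrac14\sqrt{|l|/K}\big)\Big\}.
\]
We sum this over three ranges.
\begin{itemize}
\item For $1\le|l|\le L$, Lemma \ref{Peak} and \eqref{Rounding} give $|\widehat\lambda(b_l)|\le2/(\Omega\gamma)$. These terms contribute at most $4L/(\Omega\gamma)=1/6$.
\item For $L<|l|\le N^{1/3}$, we have $|\widehat\lambda(b_l)|\le2$. These terms contribute $\ll\sum_{l>L}(K/l)^2\le1/C_2$, which gives at most $1/6$ when $C_2$ is large.
\item For $|l|>N^{1/3}$, we use $|\widehat\lambda(b_l)|\le\|\lambda\|\le\exp(O((\log N)^8))$. Since $K\le\log N$, these terms contribute $o(1)$.
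\end{itemize}
Hence \eqref{Isolate} holds for large $N$.
\end{proof}

\subsection{Sequences with few repeated differences}

\begin{lem}\label{DifferenceAdmissible}
If $\Lambda$ satisfies \eqref{DifferenceCondition}, then $\Lambda$ is admissible.
\end{lem}

\begin{proof}
Put $\delta=\max\{\sqrt{2R(3N)/N},(\log N)^{-2}\}$. Since $R$ is non-decreasing, \eqref{DifferenceCondition} implies \eqref{delta}. If an interval $I$ contains $s$ elements of $\Lambda_N$, then $s(s-1)\le2|I|R(3N)\le\delta^2N|I|$. This proves (A1).

For (A2), put $\rho=\delta/K$ and let $E=\bigcup_{j\le J}[\theta_j,\theta_j+\rho]$. Let $\chi$ be the uniform probability density on $[0,\rho/2]$, and set
\[
v(\theta)=\frac1J\sum_{j\le J}\chi(\theta-\theta_j),\qquad u=\chi*v .
\]
Then $u$ is a probability density supported on $E$. By the Cauchy--Schwarz inequality and Parseval's identity on $[0,2\pi]$,
\[
\sum_{h\in\Z}|\widehat u(h)|\le2\pi\|\chi\|_2\|v\|_2=\frac{4\pi}{\rho\sqrt J}.
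\]
Each non-zero difference occurs at most $\delta^2N/2$ times in $\Lambda_N$, so
\[
\sum_{n\in\Lambda_N}\ \sum_{n'\in\Lambda_N\setminus\{n\}}|\widehat u(n'-n)|\le\frac{2\pi\delta NK}{\sqrt J}.
\]
If $J\ge160K^8$, the inner sum exceeds $1/2$ for at most $\delta N/K^3$ values of $n$. Every other $n$ is isolated by the measure $e^{-in\theta}u(\theta)\,d\theta$.
\end{proof}

\section{Measure of the Exceptional Radii}\label{sec:Radii}

\subsection{Setup}
Fix $f$ as in \eqref{def:f}, numbers $\delta_N$ as in \eqref{delta}, and $0<\epsilon\le1$. In this section $N$ is large in terms of all of these. Define
\[
X_N:=\{x:N\le\nu(x)<2N\},\qquad
\cB_N(\epsilon):=\{x\in X_N:\log m(e^x)\le(1-\epsilon)G(x)\}.
\]
The sets $X_N$ are bounded intervals, possibly empty, and they partition a half-line. For large $N$ the function $G$ is positive at the left endpoint of $X_N$, and so
\begin{equation}\label{Glower}
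G(x)\ge N\,\dist(x,\R\setminus X_N)\qquad\text{for }x\in X_N .
\end{equation}

\begin{lem}\label{Reduction}
If $\sum_N|\cB_N(\epsilon)|<\infty$ for every $0<\epsilon\le 1$, then \eqref{MMP} holds outside a set of finite logarithmic measure.
\end{lem}

\begin{proof}
For each $j\ge1$, choose $N_j$ with $\sum_{N\ge N_j}|\cB_N(1/j)|\le2^{-j}$. Remove all the sets $\cB_N(1/j)$ with $N\ge N_j$, and all points of each $X_N$ within $\delta_N$ of its endpoints. The removed set has finite measure. As $x\to\infty$ outside it, we have $\log m(e^x)\ge(1-o(1))G(x)$. Also $G(x)\ge N(\log N)^{-2}$ by \eqref{Glower}, so Lemma \ref{MaxTerm} gives $\log M(e^x)\le(1+o(1))G(x)$.
\end{proof}

For an interval $I=[a\delta,(a+1)\delta)$ with $a\in\Z$, put
\[
\omega=\omega(I):=\big\lfloor\dist(I,\R\setminus X_N)/\delta\big\rfloor .
\]
We call $I$ a \emph{cell} if $\omega\ge100$. Each value of $\omega$ belongs to at most two cells, and the cells cover $X_N$ apart from a set of measure $O(\delta)$. If $I$ is a cell and $x\in I\cap\cB_N(\epsilon)$, then by \eqref{Glower} there is a point $w=x+i\theta$ with $0\le\theta<2\pi$ and
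\begin{equation}\label{Deep}
\log|F(w)|\le G(x)-\epsilon\omega\delta N .
\end{equation}

\subsection{Admissible sequences}

\begin{lem}\label{AdmissibleRadii}
If $\Lambda$ is admissible with respect to the numbers $\delta_N$, then $|\cB_N(\epsilon)|\ll\epsilon^{-9}\delta_N$.
\end{lem}

\begin{proof}
Fix a cell $I$. For $x$ within $12\delta$ of $I$, apply Lemma \ref{MaxTerm} with $[\nu_1,\nu_2]=[N,2N]$, $h=80\delta$ and $Y=N/2$. It gives $|F(x+i\theta)|\le6Ne^{G(x)}$ and
\begin{equation}\label{Truncate}
\big|e^{-G(x)}F(x+i\theta)-P_x(\theta)\big|\le e^{-20\delta N},\quad\text{where}\quad
P_x(\theta):=\sum_{n\in\Lambda_N}a_ne^{nx-G(x)}e^{in\theta}.
\end{equation}
The coefficient of $P_x$ at $\nu(x)$ has modulus $1$.

Define $j_1$ by $2^{j_1+1}\le\log N<2^{j_1+2}$. For $0\le j\le j_1$ put $\rho_j=2^{-j}\delta$. A \emph{square of generation $j$} is a half-open square
\[
Q=[x_Q,x_Q+\rho_j)+i[\theta_Q,\theta_Q+\rho_j),\qquad x_Q,\theta_Q\in\rho_j\Z,
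\]
which meets $I+i[0,2\pi)$. Call $Q$ \emph{low} if
\[
|P_{x_Q}(\theta)|<e^{-10\rho_jN}\qquad\text{for all }\theta\in[\theta_Q,\theta_Q+\rho_j].
\]

\subsubsection*{Counting squares}
By Theorem \ref{ManyArcs}(i), no square of generation $0$ is low. In generation $j$ there are $2^j$ values of $x_Q$. For each of them, all but at most one of the intervals $[\theta_Q,\theta_Q+\rho_j]$ lie in $[0,2\pi]$. Theorem \ref{ManyArcs}(ii) with $K=2^{j+1}$ therefore shows that generation $j$ has $O(2^{9j})$ low squares.

Every point of $I+i[0,2\pi)$ lies in a chain $Q_0\supset Q_1\supset\dots\supset Q_{j_1}$ with one square from each generation. From each chain we \emph{select} the last square which is not low. The selected squares cover $I+i[0,2\pi)$. A selected square of generation $j<j_1$ contains a low square of generation $j+1$. Moreover, by \eqref{delta}, generation $j_1$ has only $O(4^{j_1}/\delta)=O(16^{j_1})$ squares in all. Hence $O(2^{9j})$ squares of generation $j$ are selected, for every $j\le j_1$.

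\subsubsection*{Contribution of one square}
Let $Q$ be a selected square of generation $j$, and put $g=e^{-G(x_Q)}F$. Since $Q$ is not low, \eqref{Truncate} gives a point of its closure at which $|g|\ge e^{-11\rho_jN}$. Within distance $11\rho_j$ of $Q$ we have
\[
\log|g|\le24\rho_jN+\log6N\le25\rho_jN .
\]
A point of $Q$ satisfying \eqref{Deep} has $\log|g|\le2\rho_jN-\epsilon\omega\delta N$. By Lemma \ref{Cartan} with $B=25\rho_jN$, the real parts of such points form a set of measure $\ll\rho_j\exp(-\epsilon\omega2^j/50)$.

Adding the contributions of all selected squares, we obtain
\[
|I\cap\cB_N(\epsilon)|\ll\delta\sum_{j\ge0}2^{8j}\exp(-\epsilon\omega2^j/50)\ll\delta(\epsilon\omega)^{-9}.
\]
The lemma follows on summing over the cells.
\end{proof}

\subsection{Separated sequences}
Here we use only the squares of generation $0$. The gain comes from the fact that $\nu(x)$ varies little across most cells.

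\begin{lem}\label{SeparatedRadii}
Suppose that, for all large $N$, the elements of $\Lambda_N$ are at least $1/\delta_N$ apart. Then $|\cB_N(\epsilon)|\ll\epsilon^{-1}\delta_N\sqrt{\log(1/\delta_N)}$.
\end{lem}

\begin{proof}
Let $I$ be a cell with left endpoint $x_0$. Let $\nu_1$ and $\nu_2$ be the least and greatest values of $\nu$ on the open $60\delta$-neighbourhood of $I$, and put
\[
V=V(I)=\nu_2-\nu_1,\qquad Y=V/4+\sqrt N\le N/2 .
\]
These neighbourhoods lie in $X_N$ and have bounded overlap, so
\begin{equation}\label{Variation}
\sum_IV(I)\ll N .
\end{equation}

We apply Lemma \ref{MaxTerm} with $h=40\delta$. The terms of $e^{-G(x_0)}F(x_0+i\theta)$ whose frequencies are at distance at least $Y$ from $[\nu_1,\nu_2]$ have total modulus at most $4Ne^{-40\delta Y}$. The other frequencies belong to $\Lambda_N$ and lie in an interval of length at most $6Y$, so at most $6\delta Y$ of them differ from $\nu(x_0)$. By Lemma \ref{PowerSum}(ii), every closed interval of length $\delta$ contains a point $\theta$ with
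\[
e^{-G(x_0)}|F(x_0+i\theta)|\ge e^{-18\delta Y}-4Ne^{-40\delta Y}\ge e^{-19\delta Y}.
\]

Put $g(w)=F(w)e^{-G(x_0)-\nu_1(w-x_0)}$. For $|x-x_0|\le12\delta$ we have
\[
|G(x)-G(x_0)-\nu_1(x-x_0)|\le4Y|x-x_0| ,
\]
and hence $\log|g(x+i\theta)|\le48\delta Y+\log 6N\le50\delta Y$. Where $x\in I$ and \eqref{Deep} holds, we have $\log|g|\le4\delta Y-\epsilon\omega\delta N$. Apply Lemma \ref{Cartan} with $B=50\delta Y$ to each of the $O(1/\delta)$ squares of generation $0$. This gives
\begin{equation}\label{OneCell}
|I\cap\cB_N(\epsilon)|\ll\exp\Big(-\frac{\epsilon\omega N}{100Y}\Big).
\end{equation}

Let $\ell=\sqrt{\log(1/\delta)}$, which is at least $1$ for large $N$. The cells with $\omega<\ell$ have total length $O(\delta\ell)$. The cells for which the exponential in \eqref{OneCell} is at most $\delta/\omega^2$ contribute $O(\delta)$ in all. For each remaining cell,
\[
Y\ge\frac{\epsilon\omega N}{100(\ell^2+2\log\omega)}\ge\frac{\epsilon N}{300\ell}.
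\]
As $\ell^2\le2\log\log N$, such a cell has $V\gg\epsilon N/\ell$. By \eqref{Variation} there are $O(\ell/\epsilon)$ of them, and the lemma follows.
\end{proof}

\section{Proofs of the Main Results}\label{sec:Proofs}

\subsection{Proof of Theorems \ref{Smooth} and \ref{Differences}}
If $\sum1/n_k$ diverges, the function of Macintyre \cite{Mac} has $m(r)=O(1)$ while $M(r)\to\infty$. Thus \eqref{Fejer} is necessary in Theorem \ref{Smooth}.

Conversely, suppose that $\Lambda$ is as in Theorem \ref{Smooth} and satisfies \eqref{Fejer}, or that $\Lambda$ satisfies \eqref{DifferenceCondition}. Then $\Lambda$ is admissible, by Lemma \ref{SmoothAdmissible} or Lemma \ref{DifferenceAdmissible}. Lemma \ref{AdmissibleRadii} and \eqref{delta} show that $\sum_N|\cB_N(\epsilon)|<\infty$ for every $f$ and every $\epsilon$. Lemma \ref{Reduction} completes the proof. \qed

\subsection{Proof of Corollary \ref{Random}}
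Since $\sum p_n/n^2<\infty$, the series $\sum(\mathbf 1_\Lambda(n)-p_n)/n$ converges almost surely. So if $\sum p_n/n$ diverges, then \eqref{Fejer} fails almost surely, and with it the minimum modulus property.

Now suppose $\sum p_n/n$ converges. By monotonicity, $\sum_ip_{2^i}<\infty$. For $1\le h\le N$, the number of $n\le N-h$ with $n,n+h\in\Lambda$ has mean at most $\sum_{n\le N}p_n^2$. It changes by at most $2$ when one integer is added to or removed from $\Lambda$. By the bounded differences inequality \cite{McDiarmid}, it exceeds its mean by more than $N^{2/3}$ with probability at most $\exp(-N^{1/3}/2)$. A union bound over $h$ and the Borel--Cantelli lemma show that almost surely, for all large $N=2^j$,
\[
\sqrt{R(N)/N}\le N^{-1/6}+\Big(\frac1N\sum_{n\le N}p_n^2\Big)^{1/2}\le2^{-j/6}+\sum_{0\le i\le j}2^{(i-j)/2}p_{2^i}.
\]
The right side is summable over $j$, so \eqref{DifferenceCondition} holds and Theorem \ref{Differences} applies. If $\Lambda$ is finite, the property holds vacuously. \qed

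\subsection{Proof of Theorem \ref{Separated}}
Take $\delta_N=\max\{1/\psi(N/2),(\log N)^{-2}\}$. The function $\sqrt{\log y}/y$ decreases for $y\ge2$, so the hypothesis gives $\sum_N\delta_N\sqrt{\log(1/\delta_N)}<\infty$. In particular \eqref{delta} holds. For large $N$ the elements of $\Lambda_N$ are at least $1/\delta_N$ apart, and the theorem follows from Lemmas \ref{SeparatedRadii} and \ref{Reduction}. \qed

\begin{rem*}
Here is the example mentioned after Theorem \ref{Smooth}. For large $j$ put
\[
\eta_j=\frac1{j(\log j)^2},\qquad L_j=\lfloor2^j\eta_j\rfloor,\qquad r_j=\log\log j,
\]
and define
\[
f(z)=\sum_{j\ge j_0}\Big(\frac z{r_j}\Big)^{2^j}\Big(\frac{1-z/r_j}{\eta_j}\Big)^{L_j}.
\]
For $|z|\le r_j/4$ the $j$th term has modulus at most $2^{-2^j}$, so $f$ is entire. Its exponents fill the blocks $[2^j,2^j+L_j]$, and hence $n_k\gg k\log k(\log\log k)^2$.

The inequality $y\le e^{y-1}$ shows that, at $z=r>0$, the $j$th term has modulus at most
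\[
\exp\big(2^{j+1}\max\{r/r_j-1,0\}-L_j\big).
\]
For $r_J\le r\le r_{J+1}$ it follows that
\[
\log m(r)\le\log|f(r)|\le O\Big(\frac{2^J}{J\log J\log\log J}\Big).
\]
On the other hand, Cauchy's estimate for the coefficient of $z^{2^J}$ gives
\[
\log M(r)\ge L_J\log(1/\eta_J)\gg\frac{2^J}{J\log J}.
\]
Thus $\limsup\log m(r)/\log M(r)\le0$. The exponent $2$ in Hayman's theorem therefore cannot be lowered if only the growth condition \eqref{HaymanCondition} is assumed.
\end{rem*}

\begin{thebibliography}{McD89}

\bibitem[Fuc63]{Fuchs}
W.~H.~J. Fuchs, \emph{Proof of a conjecture of G.~P\'olya concerning gap series}, Illinois J. Math. \textbf{7} (1963), 661--667.

\bibitem[Gai98]{Gaisin1}
A.~M. Gaisin, \emph{On a theorem of Hayman}, Siberian Math. J. \textbf{39} (1998), 431--445.

\bibitem[Gai03]{Gaisin2}
A.~M. Gaisin, \emph{Estimates of the growth and decrease on curves of an entire function of infinite order}, Sb. Math. \textbf{194} (2003), 1167--1194.

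\bibitem[Hay72]{Hayman}
W.~K. Hayman, \emph{Angular value distribution of power series with gaps}, Proc. London Math. Soc. (3) \textbf{24} (1972), 590--624.

\bibitem[HL19]{HL}
W.~K. Hayman and E.~F. Lingham, \emph{Research Problems in Function Theory}, fiftieth anniversary edition, Springer, 2019.

\bibitem[K\H{o}v65]{Kovari}
T.~K\H{o}v\'ari, \emph{A gap-theorem for entire functions of infinite order}, Michigan Math. J. \textbf{12} (1965), 133--140.

\bibitem[Lev80]{Levin}
B.~Ja. Levin, \emph{Distribution of Zeros of Entire Functions}, revised edition, Amer. Math. Soc., 1980.

\bibitem[Mac52]{Mac}
A.~J. Macintyre, \emph{Asymptotic paths of integral functions with gap power series}, Proc. London Math. Soc. (3) \textbf{2} (1952), 286--296.

\bibitem[McD89]{McDiarmid}
C.~McDiarmid, \emph{On the method of bounded differences}, Surveys in Combinatorics, 1989, Cambridge Univ. Press, 1989, 148--188.

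\bibitem[MM10]{MM}
B.~Matei and Y.~Meyer, \emph{Simple quasicrystals are sets of stable sampling}, Complex Var. Elliptic Equ. \textbf{55} (2010), 947--964.

\bibitem[Mur83]{Murai}
T.~Murai, \emph{The deficiency of entire functions with Fej\'er gaps}, Ann. Inst. Fourier \textbf{33} (1983), no.~3, 39--58.

\bibitem[OU08]{OU}
A.~Olevskii and A.~Ulanovskii, \emph{Universal sampling and interpolation of band-limited signals}, Geom. Funct. Anal. \textbf{18} (2008), 1029--1052.

\bibitem[P\'ol29]{Polya}
G.~P\'olya, \emph{Untersuchungen \"uber L\"ucken und Singularit\"aten von Potenzreihen}, Math. Z. \textbf{29} (1929), 549--640.

\bibitem[Tur84]{Turan}
P.~Tur\'an, \emph{On a New Method of Analysis and Its Applications}, Wiley, 1984.

\end{thebibliography}

\end{document}
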